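\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
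\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}

\begin{document}

\title[The Canonical Stratification of Inertia Spaces]{The Canonical Stratification of Inertia Spaces and Brylinski's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the canonical Whitney stratifications of the loop space and the
inertia space of a proper Lie groupoid. In each case the strata are the
components of the level sets of one integer computed from isotropy
representations, the stratification is smoothly locally trivial, and every other
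Whitney stratification refines it. The same holds for commuting $n$-tuples of
loops. In addition, we show that Brylinski's conjecture on the Hochschild homology
of convolution algebras holds for all compact $G$-manifolds if and only if the
identity component of the compact Lie group $G$ is abelian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a compact Lie group $G$ acts on a manifold $M$ with orbit space $X$.
The pairs $(g,x)$ with $gx=x$ form the loop space $\Lambda M$, whose quotient by
$G$ is the inertia space $\Lambda X$. For locally free actions this is the inertia
orbifold of Kawasaki \cite{Kaw}. In general both spaces are singular. They arise
in the work of Brylinski \cite{BryA,BryB} and of Block and Getzler \cite{BG} on
the homology of the convolution algebra $\calC^\infty(M)\rtimes G$.

Farsi, Pflaum, and Seaton constructed explicit Whitney stratifications of
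$\Lambda M$ and $\Lambda X$, the stratifications by orbit Cartan type, in
\cite[Thm.~4.1]{FPS1}. They observed that both spaces, being locally semialgebraic,
also have a canonical Whitney stratification in the sense of Mather \cite{Mat},
and that their construction is in general finer. In \cite{FPS2} they gave a coarser
construction which works for all proper Lie groupoids. To our knowledge, the
canonical stratification has not been identified for either space. For orbit
spaces, by contrast, it is the stratification by orbit types, by a theorem of
Bierstone \cite{Bie}; see \cite{CM} for groupoids.

Our main result, Theorem \ref{thm:main}, identifies both canonical
stratifications for every proper Lie groupoid. Given a loop $h$ at $x$, let $H$ be
its centralizer in the isotropy group of $x$, let $V$ be its fixed space in the
normal representation at $x$, and let $\fn$ be the kernel of the action of
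$\fh=\operatorname{Lie}H$ on $V$. The canonical strata of $\Lambda X$ and of
$\Lambda M$ are the components of the level sets of
\[
  \dim\fn^H+\dim V^H \qquad\text{and}\qquad
  \dim(\text{orbit of }h)+\dim\fn+\dim V^{\fh},
\]
respectively. Both stratifications are smoothly locally trivial, and both are
refined by \emph{every} Whitney stratification, which is stronger than Mather's
minimality. On $\Lambda X$, the competing stratification need not even satisfy a
Whitney condition. We prove all this for commuting $n$-tuples of loops, so that
the spaces $\operatorname{Hom}(\mathbb Z^n,G)$ and their quotients are included.

The idea of stratifying by isotropy groups together with the fixed sets of their
elements is due to \cite{FPS1,FPS2}. For $n=1$ we do not claim that our partition
of $\Lambda X$ differs from that of \cite{FPS2}. What is new there is that no
coarser one exists, and that it is smoothly locally trivial. The canonical
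stratification of $\Lambda M$ is of a different kind, as it does not in general
descend to a stratification of $\Lambda X$.

One purpose of these stratifications, stated in \cite{FPS2}, was to prove
Brylinski's assertion that the Hochschild homology of $\calC^\infty(M)\rtimes G$
is the space of basic relative forms on $\Lambda M$. Pflaum, Posthuma, and Tang
noted that its proof is incomplete and posed it as \cite[Conj.~5.6]{PPT3}. They
verified it for finite groups, for actions with one isotropy type, and for circle
actions. In Theorem \ref{thm:bry} we prove it for all compact $G$-manifolds whose
isotropy groups have abelian identity components, and we give a counterexample for
every $G$ whose identity component is not abelian.

Section \ref{sec:prelim} contains two general lemmas on stratifications. In
Section \ref{sec:local} we show that loop spaces are locally quadratic cones. In
Section \ref{sec:strat} we state Theorem \ref{thm:main}, illustrate it by
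examples, and prove it. Section \ref{sec:bry} treats Brylinski's conjecture.

\section{Preliminaries}
\label{sec:prelim}

By a \emph{space} we mean a second countable Hausdorff reduced differentiable
space. Locally, it is isomorphic to a locally closed subset of some $\R^N$ with
the restrictions of smooth functions. Submanifolds and the Whitney conditions are
defined in these singular charts and do not depend on their choice; see
\cite[Chap.~1]{Pfl}.

\begin{definition}
\label{def:strat}
A \emph{stratification} of a space $Y$ is a partition $\calT$ into connected
$\calC^1$-submanifolds with the following property. For every open $U\subseteq Y$,
the connected components of the sets $T\cap U$, $T\in\calT$, form a locally finite
family in $U$ and satisfy the condition of frontier there: if one of them meets
the closure of another, it lies in that closure. A \emph{Whitney stratification}
is a stratification with smooth strata which satisfies Whitney's condition B.
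\end{definition}

If a locally finite partition into smooth submanifolds satisfies condition B, then
it satisfies condition A, and the components of its pieces form a stratification
in the above sense \cite[Chap.~II, \S5]{GWPL}. So all Whitney stratifications in
the usual sense are covered. A Whitney stratification which is refined by all
others is in particular the minimal, or canonical, one of \cite{Mat}.

\begin{definition}
Let $\delta\colon Y\to\N$ be a function. A \emph{product chart} for $\delta$ at
$p$ is an isomorphism from an open neighborhood of $p$ onto an open neighborhood
of the origin in $\R^k\times P$, sending $p$ to the origin, such that:
\begin{enumerate}[(P1)]
\item $P\subseteq\R^m$ is closed, semialgebraic, and invariant under a scaling
$t\cdot y=(t^{a_1}y_1,\dots,t^{a_m}y_m)$, $t>0$, with positive integers $a_j$;
\item in the chart, $\delta(u,y)=\delta_P(y)$ for a scale invariant semialgebraic
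function $\delta_P$ on $P$ with $\delta_P(y)>\delta_P(0)$ for all $y\neq0$.
\end{enumerate}
The chart is \emph{conical} if all $a_j$ equal $1$.
\end{definition}

\begin{lemma}
\label{lem:product}
If $\delta$ has a product chart at every point, then the components of its level
sets form a Whitney stratification $\calS^\delta$. In a product chart at $p$, the
stratum through $p$ agrees with $\R^k\times\{0\}$ near $p$.
\end{lemma}

\begin{proof}
Restrict a product chart at $p$ to $U_0=D\times P_0$, where $D$ is a small open
ball and $P_0$ is the intersection of $P$ with a small open ball. The level set
through $p$ meets $U_0$ in $D\times\{0\}$. As $p$ is arbitrary, the components of
the level sets are smooth submanifolds. The components of the level sets in $U_0$
are the sets $D\times Q$, where $Q$ runs through the finitely many components of
the semialgebraic sets $P_0\cap\delta_P^{-1}(j)$. If the closure of $D\times Q$
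meets $D\times\{0\}$, it contains it.

We may take $U_0$ inside any given open neighborhood $U$ of $p$. This gives local
finiteness in $U$. It also shows that for components $S,S'$ in $U$, the closed
subset $S\cap\overline{S'}$ of $S$ is open, which is the condition of frontier.

By Whitney's theorem \cite[Sec.~9.7]{BCR}, the points of $D\times\{0\}$ at which
condition B fails for $D\times Q$ form a set of dimension less than $k$. By
translation invariance this set is empty or all of $D\times\{0\}$. Hence it is
empty.
\end{proof}

In the terminology of Zimhony \cite{Zim}, $\calS^\delta$ is smoothly locally
trivial with quasi-homogeneous fibers, or with conical fibers if the charts are
conical. It also satisfies Verdier's condition (w), since each tangent space of
$D\times Q$ contains $\R^k\times\{0\}$. The next lemma is our tool for proving
minimality.

\begin{lemma}
\label{lem:alt}
Let $\calS$ and $\calT$ be stratifications of $Y$, and suppose that $\calT$ does
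not refine $\calS$. Then there are $T\in\calT$ and $p\in T$ such that:
\begin{enumerate}[\rm(1)]
\item the germ of $T$ at $p$ is not contained in a stratum of $\calS$;
\item if $U$ is an open neighborhood of $p$ and $A$ is a union of components of
sets $S\cap U$ with $S\in\calS$, then $A\subseteq T$ near $p$ or
$T\subseteq\overline A$ near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since strata are locally closed, $T\subseteq\overline{T'}$ is a partial order on
$\calT$. Only finitely many strata lie above a given one. So we can choose $T$
maximal among the strata of $\calT$ which lie in no stratum of $\calS$. Since $T$
is connected, it has a point $p$ satisfying (1).

Suppose that $A$ is not contained in $T$ near $p$. By local finiteness, there are
a stratum $T'\neq T$ and a component $T''$ of $T'\cap U$ such that
$p\in\overline{T''\cap A}$. Then $T\subseteq\overline{T'}$, so by maximality $T'$
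lies in a stratum of $\calS$. As $T''$ is connected and meets $A$, it lies in $A$.
By the condition of frontier in $U$, the component of $T\cap U$ through $p$ lies
in $\overline{T''}\subseteq\overline A$.
\end{proof}

\section{The Local Structure of Inertia Spaces}
\label{sec:local}

Let $\sfG\rightrightarrows M$ be a proper Lie groupoid with orbit space $X$. Write
$\sfG_x$ for the isotropy group of $x$, and $N_x=T_xM/T_x(\sfG x)$ for its normal
representation. We fix an integer $n\geq1$ and omit it from the notation.

\begin{definition}
The \emph{loop space} $\Lambda M\subseteq\sfG^n$ consists of the tuples
$\lambda=(h_1,\dots,h_n)$ of pairwise commuting elements of a common isotropy
group $\sfG_x$. The \emph{inertia space} $\Lambda X$ is its quotient by the
conjugation action of $\sfG$. A function on an open subset of $\Lambda X$ is
smooth if its pullback to $\Lambda M$ is smooth. We denote by $H_\lambda$ the
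centralizer of the $h_i$ in $\sfG_x$, and by $V_\lambda$ their common fixed space
in $N_x$.
\end{definition}

For $n=1$ these are the spaces of \cite{FPS1,FPS2}. Now let $H$ be any compact Lie
group with a real representation $V$, and fix invariant inner products. Put
\begin{equation}
\label{eq:cone}
  E=\fh^n\oplus V,\qquad
  q(\xi,v)=\big(([\xi_i,\xi_j])_{i<j},\,(\xi_iv)_i\big),\qquad C=q^{-1}(0).
\end{equation}
The cone $C$ spans $E$, since it contains each of the $n+1$ summands. Write
$C_\eps$ for its intersection with the open $\eps$-ball. For $c=(\xi,v)\in C$, let
$\fh^\xi$ and $V^\xi$ be the common kernels of the $\xi_i$, let $H_c$ be the
isotropy group of $c$, and put
\[
  V_c=V^\xi/\fh^\xi v .
\]

The following result sharpens the star-shaped slices of \cite[Sec.~3]{FPS1}.
Quadratic models of this kind are familiar for representation varieties \cite{GM}.

\begin{proposition}
\label{prop:model}
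Let $\lambda\in\Lambda M$, let $(H,V)=(H_\lambda,V_\lambda)$, and let $a$ be the
dimension of the orbit $\sfG\lambda$. There are $\eps>0$, an open ball
$D\subseteq\R^a$, and an isomorphism $\psi$ from $D\times C_\eps$ onto an open
neighborhood of $\lambda=\psi(0,0)$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The orbit of $\psi(u,c)$ does not depend on $u$, and $\psi$ induces an
isomorphism from $H\backslash C_\eps$ onto an open neighborhood of $\sfG\lambda$
in $\Lambda X$.
\item For $\mu=\psi(u,c)$, the pair $(H_\mu,V_\mu)$ is isomorphic to $(H_c,V_c)$,
and $\dim\sfG\mu=a+\dim H-\dim H_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be the base point of $\lambda$, and put $K=\sfG_x$ and $N=N_x$. By the
linearization theorem (\cite{Zun}, \cite[Cor.~3.11]{PPT1}), the restriction of
$\sfG$ to a neighborhood of $x$ is the product of the pair groupoid of a ball with
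the action groupoid of $K$ on a ball in $N$. The pair groupoid contributes a
factor to $D$ and nothing else. So we may assume that $\sfG=K\ltimes N$ and
$\lambda=(h,0)\in K^n\times N$.

In the left trivialization, the tangent space of the orbit of $h$ consists of the
tuples $(\Ad_{h_i}^{-1}\eta-\eta)_i$ with $\eta\in\fk$. Its orthogonal complement
$W\subseteq\fk^n$ therefore contains $\fh^n$. The map
\[
  \phi\colon W\oplus N\to K^n\times N,\qquad
  (\xi,v)\mapsto(h_1e^{\xi_1},\dots,h_ne^{\xi_n},v)
\]
is $H$-equivariant. By the slice theorem, for small $\eps$ it induces a
diffeomorphism from $K\times_H(W\oplus N)_\eps$ onto an open neighborhood of the
orbit of $\lambda$. In particular, $\phi(\xi,v)$ has isotropy group $H_{(\xi,v)}$.

Suppose that $(g,v)=\phi(\xi,v)$ lies in $\Lambda M$. Each $g_i$ fixes this point
and hence lies in $H$. Since $h_i\in H$ and $\eps$ is small, $\xi_i\in\fh$. Now
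let $\xi\in\fh^n$ be any small tuple, and put $g_i=h_ie^{\xi_i}$. In any fixed
representation of $K$, simultaneous diagonalization of $h_i$ and $\xi_i$ gives
\begin{equation}
\label{eq:fix}
  \ker(g_i-1)=\ker(h_i-1)\cap\ker\xi_i .
\end{equation}
Thus all $g_i$ fix $v$ if and only if $v\in V^\xi$. As the $h_i$ are central in
$H$, the elements $g_i$ and $g_j$ commute if and only if $e^{\xi_i}$ and
$e^{\xi_j}$ do, which for small $\xi$ means $[\xi_i,\xi_j]=0$. So $\Lambda M$
meets the tube in $K\times_HC_\eps$. A local section of $K\to K/H$ now yields
$\psi$, and (1) follows.

For (2) it remains to compute $V_\mu$ at $\mu=(g,v)=\phi(\xi,v)$. The normal space
at $v$ is $N/\fk v$. The $g_i$ generate a relatively compact group fixing $v$, so
passing to their fixed vectors is exact. By \eqref{eq:fix} for $N$ and for $\fk$,
we obtain $V_\mu=N^g/\fk^gv=V^\xi/\fh^\xi v$.
\end{proof}

Recall Schwarz's theorem \cite{Sch}: if $\sigma_1,\dots,\sigma_m$ generate the
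invariant polynomials of a representation of $H$, then every invariant smooth
function is a smooth function of the $\sigma_j$. Consequently, the proper map
$\sigma=(\sigma_1,\dots,\sigma_m)$ is a singular chart for the quotient of any
closed invariant subset. In particular, $\Lambda X$ is a differentiable space.

\section{The Canonical Stratifications}
\label{sec:strat}

\subsection{Definition of the Stratifications}

For a pair $(H,V)$ as above, let $\fn=\{\zeta\in\fh\mid\zeta V=0\}$, and define
subspaces $R\subseteq L\subseteq E$ by
\[
  R=(\fn^H)^n\oplus V^H,\qquad
  L=\begin{cases}
     \fn\oplus V^{\fh}&\text{if }n=1,\\
     (\fn^{\fh})^n\oplus V^{\fh}&\text{if }n\geq2.
    \end{cases}
\]
Write $R_\lambda$ and $L_\lambda$ for the subspaces attached to
$(H_\lambda,V_\lambda)$, and put
\[
  r(\lambda)=\dim R_\lambda,\qquad
  \ell(\lambda)=\dim\sfG\lambda+\dim L_\lambda .
\]
Both functions are invariant under conjugation.

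\begin{theorem}
\label{thm:main}
Let $\sfG$ be a proper Lie groupoid, and let $n\geq1$.
\begin{enumerate}[\rm(1)]
\item The components of the level sets of $r$ on $\Lambda X$ form a Whitney
stratification $\calR$, whose stratum through $\sfG\lambda$ has dimension
$r(\lambda)$. Every stratification of $\Lambda X$ refines $\calR$.
\item The components of the level sets of $\ell$ on $\Lambda M$ form a Whitney
stratification $\calL$, whose stratum through $\lambda$ has dimension
$\ell(\lambda)$. Every stratification of $\Lambda M$ which satisfies Whitney's
condition A refines $\calL$.
\item The components of the level sets of $r$ on $\Lambda M$ form a Whitney
stratification $\calS$. The orbit map sends each of its strata submersively into a
stratum of $\calR$.
\end{enumerate}
All three stratifications have product charts, which are conical for $\calL$ and
$\calS$. The same assertions hold on every open subset of $\Lambda X$ or
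$\Lambda M$.
\end{theorem}

\begin{corollary}
The canonical Whitney stratifications of $\Lambda X$ and $\Lambda M$ are $\calR$
and $\calL$. They are smoothly locally trivial, and they are preserved by all
isomorphisms between open subsets. Moreover, $\Lambda X$ is a manifold near
$\sfG\lambda$ if and only if $H_\lambda$ acts trivially on
$\fh_\lambda\oplus V_\lambda$.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. By the theorem, $\Lambda X$ is a manifold
near $\sfG\lambda$ if and only if the stratum through this point is a neighborhood
of it. In the local model this stratum is $R$, by Lemma \ref{lem:r} below. So the
condition is $C=R$, which means $E=R$ because $C$ spans $E$.
\end{proof}

\subsection{Examples of the Stratifications}

\subsubsection{Orbifolds}
If all isotropy groups are finite, then $C=V=L$ and $R=V^H$. Hence $\Lambda M$ is
a union of manifolds, and $\calR$ is the stratification of the inertia orbifold by
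orbit types.

\subsubsection{Commuting Tuples}
Let $\sfG$ be a compact Lie group $G$, so that
$\Lambda M=\operatorname{Hom}(\mathbb Z^n,G)$ and $V_\lambda=0$. The canonical
strata of $\operatorname{Hom}(\mathbb Z^n,G)/G$ are the components of the sets on
which the center of the centralizer has constant dimension.

\subsubsection{The Rotation Group}
Let $n=1$, and let $\SO3$ act on $\R^3$. At $(e,0)$ we have $r=\ell=0$. At $(h,0)$
with $h$ a half-turn, $H=\mathsf O(2)$ acts on both $\fh$ and $V=\R$ by the
determinant, so $r=0$ and $\ell=4$. At all other points $H=\SO2$ acts trivially on
$V=\R$, so $r=2$ and $\ell=4$. Thus $\Lambda X$ has three canonical strata, and
$\Lambda M$ has only two: it is a $4$-manifold away from $(e,0)$. The
stratification of \cite[Sec.~4.2.6]{FPS1} has four strata in each case.

\subsection{Construction of Product Charts}

We work in the model of Proposition \ref{prop:model}. For $c\in C$, let $R_c$ and
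$L_c$ be the subspaces attached to $(H_c,V_c)$, and put
\[
  r(c)=\dim R_c,\qquad \ell(c)=a+\dim H-\dim H_c+\dim L_c .
\]
On $C_\eps$ these agree with the functions defined before. They are $H$-invariant
and invariant under multiplication by positive scalars. They are also
semialgebraic, by the Tarski--Seidenberg theorem. Indeed, the image of $H$ in
$\mathsf{GL}(E)$ is a real algebraic group, and if $V_c$ is identified with the
orthogonal complement of $\fh^\xi v$ in $V^\xi$, then $\fh_c$, $R_c$, and $L_c$
are subspaces defined by first order formulas in $c$.

\begin{lemma}
\label{lem:r}
Translation by elements of $R$ preserves $C$ and leaves the pair $(H_c,V_c)$
unchanged. Moreover, $r(c)>r(0)$ for all $c\in C\smallsetminus R$.
\end{lemma}

\begin{proof}
The elements of $\fn^H$ are fixed by $H$, are central in $\fh$, and annihilate
$V$. The elements of $V^H$ are annihilated by $\fh$. So translation by $R$ changes
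none of $q(c)$, $H_c$, $V^\xi$, $\fh^\xi$, and $\fh^\xi v$.

Let $c=(\xi,v)\in C$, and let $\fn_c$ be the kernel of the action of $\fh_c$ on
$V_c$. Each $\xi_i$ lies in $\fh_c$, is fixed by $H_c$, and annihilates $V^\xi$.
Hence $\fn_c^{H_c}$ contains $\fn^H$ and all $\xi_i$. The subspace $V^H+\R v$ of
$V^\xi$ is fixed by $H_c$ and orthogonal to $\fh v$, so it injects into
$V_c^{H_c}$. Therefore $r(c)>r(0)$ unless all $\xi_i\in\fn^H$ and $v\in V^H$.
\end{proof}

Let $B$ be the symmetric bilinear map with $B(c,c)=q(c)$. The components of
$2B((\xi,v),(\zeta,w))$ are $[\xi_i,\zeta_j]+[\zeta_i,\xi_j]$ for $i<j$, and
$\xi_iw+\zeta_iv$. It follows that $L$ is the radical of $B$. As $C$ spans $E$,
\begin{equation}
\label{eq:rad}
  L=\{y\in E\mid B(c,y)=0\text{ for all }c\in C\}.
\end{equation}
We extend $q$ and $B$ to $\R^a\oplus E$ by ignoring the first summand.

\begin{lemma}
\label{lem:ell}
Translation by elements of $L$ preserves $C$ and $\ell$. Moreover,
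$\ell(c)>\ell(0)$ for all $c\in C\smallsetminus L$.
\end{lemma}

\begin{proof}
Since $L$ is the radical of $B$, we have $C+L=C$. To treat $\ell$ we describe it
intrinsically, in the spirit of \cite{Sni}. For a point $p$ of a space $Y$,
consider in a singular chart the germs at $p$ of smooth vector fields which
preserve the vanishing ideal of $Y$. Their values at $p$ form a subspace
$\Theta_p$ of the Zariski tangent space, which is independent of the chart.

Let $Y=\R^a\times C$. The flows of the Euler field and of the constant fields with
values in $\R^a\oplus L$ preserve $Y$. Hence
\begin{equation}
\label{eq:theta}
  \Theta_{(u,c)}\supseteq\R^a\oplus(L+\R c).
\end{equation}
If a germ $\theta$ at the origin preserves the vanishing ideal, then $\theta q$
vanishes on $Y$. So $B(c,\theta(0,tc))=0$ for $c\in C$ and small $t>0$. Letting
$t\to0$ and using \eqref{eq:rad}, we find $\Theta_0=\R^a\oplus L$.

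Thus $\ell(\lambda)=\dim\Theta_\lambda$. Since $\lambda$ was arbitrary, this holds
at every point of $\Lambda M$. Hence $\ell(c)=\dim\Theta_{(0,c)}$ on $C_\eps$, and
by scaling on all of $C$. The right side is invariant under translation by $L$,
and by \eqref{eq:theta} it exceeds $\ell(0)$ when $c\notin L$.
\end{proof}

By the two lemmas, the decompositions
\[
  \R^a\times C=(\R^a\oplus L)\times(C\cap L^\perp)
              =(\R^a\oplus R)\times(C\cap R^\perp)
\]
give conical product charts for $\ell$ and $r$ on $\Lambda M$. Next let $\sigma$
be a tuple of homogeneous generators of $\R[R^\perp]^H$. Then $(\id_R,\sigma)$
identifies $H\backslash C$ with $R\times\sigma(C\cap R^\perp)$. The second factor
is closed, semialgebraic, and invariant under the scaling with weights
$\deg\sigma_j$. This is a product chart for $r$ on $\Lambda X$.

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:product} and the charts just constructed, $\calR$, $\calL$, and
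$\calS$ are Whitney stratifications. In the local model, their strata through the
origin are $R$, $\R^a\oplus L$, and $\R^a\oplus R$, and the orbit map restricts to
the projection $\R^a\oplus R\to R$. This gives the dimensions and proves (3).

It remains to prove the two minimality statements. In each case we take $T$ and
$p$ from Lemma \ref{lem:alt} and show that $T$ lies in the stratum through $p$
after all. On $\Lambda M$, condition A bounds the dimension of $T$. On
$\Lambda X$, the following lemma replaces it. The arguments apply verbatim to open
subsets.

\begin{lemma}
\label{lem:dim}
A $\calC^1$-submanifold of $H\backslash E$ through the origin has dimension at
most $\dim E^H$.
\end{lemma}

\begin{proof}
We may assume that $W=(E^H)^\perp\neq0$. Choose homogeneous generators
$\sigma_1,\dots,\sigma_m$ of $\R[W]^H$ with $\sigma_1(w)=|w|^2$, and use the chart
$(\id_{E^H},\sigma)$. All $\sigma_j$ have degree at least $2$, so near the origin
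each $|\sigma_j|$ is bounded by a multiple of $\sigma_1$. Along a $\calC^1$ curve
in $H\backslash E$ passing through the origin at $t=0$, the coordinate $\sigma_1$
has a minimum and is therefore $o(t)$. Hence all $\sigma_j$ are $o(t)$, and the
tangent vector of the curve lies in $E^H$.
\end{proof}

\begin{proposition}
Every stratification $\calT$ of $\Lambda X$ refines $\calR$.
\end{proposition}

\begin{proof}
Suppose not. Choose $T$ and $p$ by Lemma \ref{lem:alt}, and identify a
neighborhood $U$ of $p$ with $H\backslash C_\eps$. For a closed subgroup
$J\leq H$, let $A_J\subseteq U$ be the set of orbits of type $(J)$.

We claim that $A_J$ is a union of components of the strata of $\calR$ in $U$. By
Lemma \ref{lem:r}, applied in the model at each point, the isomorphism class of
$H_c$ is locally constant along strata. For $c'$ near $c$, the group $H_{c'}$ is
conjugate to a subgroup of $H_c$. Since a compact Lie group is not isomorphic to a
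proper closed subgroup, the conjugacy class of $H_c$ is locally constant along
strata as well. This proves the claim, so Lemma \ref{lem:alt}(2) applies to every
$A_J$.

First take $J=H$. As $E^H\subseteq C$, the set $A_H$ is a ball in $E^H$, and it is
closed in $U$. If $A_H\subseteq T$ near $p$, then the two agree near $p$ by Lemma
\ref{lem:dim}. So in both alternatives
\begin{equation}
\label{eq:step}
  T\subseteq A_H\quad\text{near }p .
\end{equation}
If $V=V^H$, then $E^H=R$, and \eqref{eq:step} contradicts Lemma \ref{lem:alt}(1).

Assume then that $V\neq V^H$. The Lie algebra $\fh^H$ is abelian. Choose
$v\in V\smallsetminus V^H$ with a nonzero component in each of its weight spaces.
An element of $\fh^H$ which annihilates $v$ annihilates $V$. Hence $J=H_v$
satisfies
\[
  \fh^H\cap\mathfrak j=\fn^H .
\]
For small $t>0$, the orbit of $(0,tv)$ lies in $A_J\smallsetminus A_H$, and it
tends to $p$ as $t\to0$. By \eqref{eq:step}, $A_J$ is not contained in $T$ near
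$p$. Therefore $T\subseteq\overline{A_J}$ near $p$.

Every $c=(\xi,w)\in C$ satisfies $\xi_i\in\fh_c$. So on $A_J$ all $\xi_i$ lie in
the closed set $\Ad_H\mathfrak j$, and the same holds on $\overline{A_J}$. An
$H$-fixed element of $\Ad_H\mathfrak j$ lies in $\fh^H\cap\mathfrak j=\fn^H$. Thus
$T\subseteq\overline{A_J}\cap A_H\subseteq R$ near $p$, which again contradicts
Lemma \ref{lem:alt}(1).
\end{proof}

\begin{proposition}
Every stratification $\calT$ of $\Lambda M$ which satisfies condition A refines
$\calL$.
\end{proposition}

\begin{proof}
Suppose not. Choose $T$ and $p$ by Lemma \ref{lem:alt}, and identify a
neighborhood $U$ of $p$ with $D\times C_\eps$. Let $c\in C$. After passing to a
subsequence, the points $(0,c/j)$, $j\in\N$, lie in one stratum $T'$, and the
tangent spaces of $T'$ at these points converge to a subspace $\tau$. Since $q$
vanishes on $T'$, the map $B(c,-)$ annihilates these tangent spaces and hence
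$\tau$. Now $T_pT\subseteq\tau$, by condition A if $T'\neq T$ and by continuity if
$T'=T$. So \eqref{eq:rad} gives $T_pT\subseteq\R^a\oplus L$.

Apply Lemma \ref{lem:alt}(2) to $A=U\cap(\R^a\oplus L)$, which is closed in $U$.
If $A\subseteq T$ near $p$, the two agree near $p$ because $\dim T\leq\dim A$. So
$T\subseteq A$ near $p$ in either case, contradicting Lemma \ref{lem:alt}(1).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Brylinski's Conjecture}
\label{sec:bry}

In this section $n=1$, $G$ is a compact Lie group, and $M$ is a compact
$G$-manifold. Functions and forms are complex valued, and $\iota_\eta$ denotes
contraction with the fundamental vector field of $\eta$.

\subsection{Basic Relative Forms}

A \emph{relative $k$-form} on $\Lambda M$ is a family of forms
$\omega_g\in\Omega^k(M^g)$, $g\in G$, obtained by restricting a smooth map
$G\to\Omega^k(M)$. It is \emph{basic} if it is $G$-equivariant and
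$\iota_\eta\omega_g=0$ for all $\eta$ in the Lie algebra of the centralizer of
$g$. Let $\Omega^k_\br$ be the space of basic relative forms.

By \cite{BryA,BryB}, see also \cite{BG,PPT3}, the continuous Hochschild homology
$HH_\bullet$ of the convolution algebra $\calC^\infty(M)\rtimes G$ is the homology
of the complex $\mathscr C_k=\calC^\infty(G\times M^{k+1})^G$ with differential
\[
\begin{split}
 (bc)(g;x_0,\dots,x_{k-1})={}&\sum_{i=0}^{k-1}(-1)^i
    c(g;x_0,\dots,x_i,x_i,\dots,x_{k-1})\\
   &+(-1)^kc(g;x_0,\dots,x_{k-1},gx_0).
\end{split}
\]
Invariant functions on $G$ and on $M$ act on this complex through the variables
$g$ and $x_0$. The Hochschild--Kostant--Rosenberg map
\[
  \varphi\otimes f_0\otimes\dots\otimes f_k\longmapsto
  \Big(\tfrac1{k!}\,\varphi(g)\,f_0\,df_1\wedge\dots\wedge df_k\big|_{M^g}\Big)_{g\in G}
\]
induces a map $\Phi_k\colon HH_k\to\Omega^k_\br$. Brylinski's conjecture states
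that every $\Phi_k$ is bijective.

\begin{theorem}
\label{thm:bry}
Brylinski's conjecture holds for all compact $G$-manifolds if and only if the
identity component $G^\circ$ is abelian. More precisely:
\begin{enumerate}[\rm(1)]
\item If all isotropy groups of $M$ have abelian identity components, then every
$\Phi_k$ is bijective.
\item If $G^\circ$ is not abelian, then $\Phi_3$ is not surjective for some
compact $G$-manifold. For $G=\SO3$ one can take the sphere
$\Sp^9\subset(\R^3)^3\oplus\R$.
\item For $\SU2$ acting on $M=\Sp^8\subset\mathbb H^2\oplus\R$, there is a
$k\in\{1,3\}$ such that $\Phi_k$ is not injective and $HH_k$ is not isomorphic to
$\Omega^k_\br$ as a $\calC^\infty(M)^G$-module.
\end{enumerate}
\end{theorem}

\begin{remark}
One may also represent relative forms by classes modulo the vanishing ideal of
$\Lambda M$ and its fiberwise differentials, cf.~\cite{PPT2,PPT3}. The resulting
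space maps onto ours, so the failure of surjectivity in (2) persists.
\end{remark}

\subsection{Reduction to the Local Model}

We use the following theorem of Block and Getzler \cite[Sec.~3]{BG}. Let $g\in G$
have centralizer $Z$. Let $\calK_g$ be the complex of germs at $0$ of
$Z$-equivariant smooth maps $\fz\to\Omega^\bullet(M^g)$, with differential
$(\iota\omega)(\xi)=\iota_\xi\omega(\xi)$. Then the map sending
$\varphi\otimes f_0\otimes\dots\otimes f_k$ to
\begin{equation}
\label{eq:BG}
  \xi\longmapsto\varphi(ge^\xi)\!\!\int\limits_{0\leq t_1\leq\dots\leq t_k\leq1}\!\!
  f_0\,d(f_1\circ e^{t_1\xi})\wedge\dots\wedge d(f_k\circ e^{t_k\xi})\big|_{M^g}
  \,dt_1\cdots dt_k
\end{equation}
induces, up to the sign of the differential, a quasi-isomorphism to $\calK_g$ from
the complex of germs of $\mathscr C_\bullet$ along the conjugacy class of $g$.

For a pair $(H,V)$, let $\calK(H,V)$ be the complex of germs at the origin of
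$H$-equivariant smooth maps $\fh\times V\to\ext V^*_\C$, whose differential
$\iota$ is contraction with $\xi v$ at the point $(\xi,v)$. Each element restricts
to a germ of a family of forms $\omega_\xi$ on the spaces $V^\xi$. Let
$\calB(H,V)$ consist of those restrictions which satisfy $\iota_\eta\omega_\xi=0$
for all $\eta\in\fh^\xi$. Boundaries restrict to zero. If $\omega$ is a cycle,
then at points of $V^\xi$ we have
\[
  0=\iota_{\xi+t\eta}\,\omega(\xi+t\eta)=t\,\iota_\eta\,\omega(\xi+t\eta),
\]
so the restriction of $\omega$ lies in $\calB(H,V)$. We obtain maps
\[
  \rho_k(H,V)\colon\mathrm H_k(\calK(H,V))\longrightarrow\calB^k(H,V).
\]

\begin{proposition}
\label{prop:local}
The map $\Phi_k$ is injective, respectively surjective, if and only if
$\rho_k(H_\lambda,V_\lambda)$ is so for every $\lambda\in\Lambda M$. An element of
$\ker\Phi_k$ vanishes if its images in all the groups
$\mathrm H_k(\calK(H_\lambda,V_\lambda))$ vanish.
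\end{proposition}

\begin{proof}
We localize twice, first over $\calC^\infty(G)^G$ and then over
$\calC^\infty(M^g)^Z$. By compactness, the maximal ideals of these rings
correspond to orbits, and localization means passing to germs along an orbit.
Localization is exact, and an element vanishes if all its localizations do. So it
suffices to identify the twice localized maps with the $\rho_k$.

For small $\xi\in\fz$, the set $M^{ge^\xi}$ is the zero set of $\xi$ on $M^g$, and
the centralizer of $ge^\xi$ has Lie algebra $\fz^\xi$; see \eqref{eq:fix}. On this
zero set, \eqref{eq:BG} restricts to the Hochschild--Kostant--Rosenberg map.
Moreover, $g\exp\fz$ is a slice at $g$ for conjugation. Hence the localization of
$\Phi_k$ at the class of $g$ is the map which restricts a cycle $\omega\in\calK_g$
to the family of the forms $\omega(\xi)$ on the zero sets of the $\xi$. Its target
consists of the restrictions of elements of $\calK_g$ which, for each $\xi$, are
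annihilated by contraction with $\fz^\xi$.

Now let $x\in M^g$, $\lambda=(g,x)$, and $(H,V)=(H_\lambda,V_\lambda)$. A
neighborhood of $Zx$ in $M^g$ is isomorphic to $Z\times_HV$. Write
$\fz=\fm\oplus\fh$ orthogonally. The tangent space at $[e,v]$ is $\fm\oplus V$,
and the fundamental field of $\mu+\xi\in\fm\oplus\fh$ has the value $(\mu,\xi v)$
there. So the localization of $\calK_g$ at $Zx$ consists of the germs of
$H$-equivariant maps
\[
  \fm\times\fh\times V\longrightarrow\ext\fm^*_\C\otimes\ext V^*_\C,
\]
with contraction by $(\mu,\xi v)$ as differential. By Hadamard's lemma, the Koszul
complex of the linear coordinates on $\fm$ resolves the germs of functions on
$\fh\times V$. Taking $H$-invariants is exact. Therefore, setting $\mu=0$ and
restricting forms to $V$ is a quasi-isomorphism onto $\calK(H,V)$.

An equivariant family in the target is determined by its values at the points
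$[e,v]$. The field of $\mu+\xi$ vanishes at $[e,v]$ exactly when $\mu=0$ and
$\xi v=0$. Its zero set then has tangent space $\fm^\xi\oplus V^\xi$, in which the
fields of $\fz^\xi$ span $\fm^\xi\oplus\fh^\xi v$. So the same restriction
identifies the localized target with $\calB(H,V)$. The inverse is the pullback
along the projections $\fz\to\fh$ and $\fm\oplus V\to V$. Under these
identifications the localized map is $\rho_k(H,V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bry}}

\begin{proof}[Proof of {\rm(1)}]
By Proposition \ref{prop:local}, it suffices to show that $\rho_k(H,V)$ is
bijective when $\fh$ is abelian. We first prove the analogous statement for
polynomial forms, without imposing invariance.

Choose a basis $z_1,\dots,z_m$ of $V^*_\C$ with
$\iota_\eta dz_i=\alpha_i(\eta)z_i$, where the $\alpha_i$ are purely imaginary
linear forms on $\fh$. For $S\subseteq\{1,\dots,m\}$ put
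$\fl_S=\bigcap_{i\in S}\ker\alpha_i$. Write $\calP(W)$ for the complex polynomials
on a real vector space $W$, let $\calP=\calP(\fh\times V)$, and let
$F=\calP\otimes\ext V^*_\C$. Consider the $\calP$-linear restriction map
\[
  \res\colon F\longrightarrow\bigoplus_S
  \calP(\fl_S\times V^{\fl_S})\otimes\ext(V^{\fl_S})^*_\C,
\]
and put $F'=\bigcap_{\eta\in\fh}\ker(\res\circ\,\iota_\eta)$. A basis of $\fh$
suffices in this intersection. We claim that restriction gives an isomorphism
\begin{equation}
\label{eq:poly}
  \ker\iota/\im\iota\;\cong\;F'/\ker\res .
\end{equation}

Grade $F$ by $\N^m$, giving $z_i$ and $dz_i$ the $i$-th unit vector as degree. All
maps involved respect this grading. If $\nu\in\N^m$ has support $S$, then
$F_\nu=z^\nu\calP(\fh)\otimes\ext\C^S$, where $\C^S$ has the basis $e_i=dz_i/z_i$
and $\iota e_i=\alpha_i$. Let $Q\subseteq\C^S$ be the kernel of
$e_i\mapsto\alpha_i$. Splitting off $Q$ leaves the Koszul complex of a basis of
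the linear forms vanishing on $\fl_S$. Hence the homology of $F_\nu$ is
$z^\nu\calP(\fl_S)\otimes\ext Q$.

On the other hand, $z^\nu$ is nonzero on $V^{\fl_{S'}}$ exactly when
$\fl_{S'}\subseteq\fl_S$. So the quotient of $F_\nu$ by the kernel of $\res$ is
$z^\nu\calP(\fl_S)\otimes\ext\C^S$. Its elements annihilated by all $\iota_\eta$
again form $z^\nu\calP(\fl_S)\otimes\ext Q$. This proves \eqref{eq:poly}.

The ring $\calE$ of germs of smooth functions at the origin of $\fh\times V$ is
flat over the ring of analytic germs \cite[Chap.~VI]{Mal}, hence over $\calP$. So
tensoring with $\calE$ preserves the kernels, images, and finite intersections in
\eqref{eq:poly}. By Hadamard's lemma, it turns $\res$ into the restriction of
smooth germs to the subspaces $\fl_S\times V^{\fl_S}$. Now
$V^{\fl_S}\subseteq V^\xi$ for $\xi\in\fl_S$, with equality for
$S=\{i\mid\alpha_i(\xi)=0\}$. Thus a smooth germ is annihilated by $\res$ if and
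only if it restricts to zero on every $V^\xi$. Taking $H$-invariants shows that
$\rho_k(H,V)$ is bijective.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
If $G^\circ$ is not abelian, it contains a closed subgroup $H$ isomorphic to
$\SO3$ or $\SU2$. Identify $\fh$ with Euclidean $\R^3$, and let $V=\fh^3$ with the
adjoint action. Let $M=G\times_H\Sp^9$, where $\Sp^9$ is the unit sphere of
$V\oplus\R$. The identity loop at a pole of $\Sp^9$ has local model $(H,V)$. So it
suffices to show that $\rho_3(H,V)$ is not surjective.

Write $v=(v_1,v_2,v_3)$ with $v_j=(v_j^1,v_j^2,v_j^3)$, and consider the
equivariant family
\[
  \omega(\xi)=\langle\xi,dv_1\rangle\wedge\sum_{i=1}^3dv_2^i\wedge dv_3^i .
\]
It vanishes for $\xi=0$. For $\xi\neq0$, the centralizer $\fh^\xi=\R\xi$ acts
trivially on $V^\xi=(\R\xi)^3$. So $\omega$ restricts to an element of
$\calB^3(H,V)$.

Suppose that a cycle $\beta$ has the same restriction. Then
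$\beta(\xi,tv)$ is annihilated by contraction with $\xi v$ for small $t\neq0$.
Letting $t\to0$, we see that $\beta(\xi,0)$ is annihilated by contraction with
$\xi V=(V^\xi)^\perp$. Hence $\beta(\xi,0)$ is the pullback of
$\omega(\xi)|_{V^\xi}$ under the orthogonal projection onto $V^\xi$. For small
$\xi\neq0$ this gives
\[
  \beta(\xi,0)=|\xi|^{-2}\,\langle\xi,dv_1\rangle\wedge\langle\xi,dv_2\rangle
  \wedge\langle\xi,dv_3\rangle .
\]
The coefficient of $dv_1^1\wedge dv_2^1\wedge dv_3^1$ is $(\xi^1)^3/|\xi|^2$. This
function is homogeneous of degree one but not linear, so it is not differentiable
at $0$. This contradicts the smoothness of $\beta$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
At the identity loop of a pole, the local model is $H=\SU2$ with $V=\mathbb H^2$.
Here $V^*_\C$ is a sum of four copies of the standard representation $\C^2$.
Consider the equivariant polynomial forms which have total degree one in each
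copy, counting both coordinates and their differentials, and which have degree
$4-k$ in $\xi$ when the form degree is $k$. They form a direct summand of the
complex of equivariant polynomial forms. Its term of degree $k$ has dimension
$\binom4km_{4-k}$, where
\[
  m_j=\dim\big(S^j\fh^*_\C\otimes(\C^2)^{\otimes4}\big)^H .
\]
Let $W_j$ be the irreducible representation of dimension $2j+1$. Then
$S^j\fh^*_\C=W_j\oplus W_{j-2}\oplus\cdots$ and
$(\C^2)^{\otimes4}=2W_0\oplus3W_1\oplus W_2$. So $m_0=2$, and $m_j=3$ for
$j\geq1$. The Euler characteristic of the summand is therefore
\[
  3-12+18-12+2=-1 .
\]
Hence it contains a cycle $\beta$ of degree $k\in\{1,3\}$ which is not a boundary.
Nor is $\beta$ a boundary in $\calK(H,V)$, since a homogeneous Taylor component of
a smooth primitive would be a polynomial primitive.

As $4-k>0$, the form $\beta$ vanishes at $\xi=0$. For $\xi\neq0$ we have
$V^\xi=0$, and $k>0$. So $\beta$ restricts to zero, and $\ker\Phi_k\neq0$ by
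Proposition \ref{prop:local}.

Away from the two poles the action is free, so the maps $\rho_k$ are bijective
there. By the last part of Proposition \ref{prop:local}, $\ker\Phi_k$ is
annihilated by every invariant function which vanishes near the poles. But for
$g\neq e$ the set $M^g$ is finite, so $\omega\mapsto\omega_e$ embeds
$\Omega^k_\br$ in $\Omega^k(M)$. Thus no nonzero element of $\Omega^k_\br$ is
annihilated by all these functions, and the two modules are not isomorphic.
\end{proof}

\end{document}
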